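\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wtL}{\operatorname{wt}_{\mathrm L}}
\newcommand{\eps}{\varepsilon}

\title{A Cubic Bound for Complete Coverings of\\ Lee Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete covering surrounds the Lee sphere of radius $r$ in $\Z^n$ by disjoint translates, leaving no uncovered point at distance $r+1$ from its center. Zhang and Zhou excluded such coverings for $n\ge8$ and $2n\le r^2+\lfloor25r/34\rfloor-3$, and asked whether the threshold for the radius can be brought below the order $\sqrt n$.

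We answer this question by showing that there is no complete covering if $n\ge3$, $r\ge20$ and $8n\le(r+1)^3-100(r+1)$. The threshold thus drops from about $\sqrt{2n}$ to about $2n^{1/3}$. We also exclude $2n\le r^2+2r-3$ for $n\ge8$, which enlarges the known range at every radius $r\ge4$. Finally, for each of infinitely many fixed radii, we exclude a set of dimensions of positive density. A complete covering need not extend to a tiling, so these statements are not consequences of the recently announced resolution of the Golomb--Welch conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Lee weight} and the \emph{support} of a vector $x\in\Z^n$ are
\[
 \wtL(x)=|x_1|+\cdots+|x_n|,
 \qquad
 \supp(x)=\{i:x_i\ne0\},
\]
and two vectors $x,y$ are at \emph{Lee distance} $\wtL(x-y)$. This metric entered coding theory in \cite{Lee}. We write
\[
 S^n(t)=\{x\in\Z^n:\wtL(x)=t\},
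 \qquad
 B^n(r)=\{x\in\Z^n:\wtL(x)\le r\}
\]
for the \emph{Lee shell} of radius $t$ and the \emph{Lee sphere} of radius $r$. The centers of a tiling of $\Z^n$ by translates of $B^n(r)$ form a \emph{perfect Lee code}.

Golomb and Welch \cite{GW} found such codes for $n\le2$ and for $r=1$, and conjectured that there are no other admissible parameters. Post \cite{Post} and Lepist\"o \cite{Lepisto} excluded periodic codes above thresholds for $r$ of order $n$ and $\sqrt n$, respectively. Horak and Kim \cite{HK} extended these bounds to arbitrary codes and lowered the threshold to $\sqrt{2n+40}$ for $n\ge876$. Leung and Zhou \cite{LZ} settled the lattice case for $r=2$. In two recent preprints, Chen, Huang and Luo prove the conjecture for lattice tilings \cite{CHLlattice} and in full generality \cite{CHL}.

It remains to understand how soon an attempted tiling must break down. The compactness argument of \cite[Corollary~1.2]{CHL} locates an obstruction in a cube of unspecified size. This paper concerns the earliest possible failure, in which a single sphere cannot even be surrounded. The problem was studied by \v Spacapan \cite{Spacapan} in products of cycles and paths, and by Zhang and Zhou \cite{ZZ} in $\Z^n$. We use the terminology of \cite{ZZ}, in the equivalent form given by \cite[Proposition~II.2]{ZZ}.

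\begin{definition}
A \emph{complete covering} of $B^n(r)$ is a set $\Omega\subseteq S^n(2r+1)$ such that each point of $S^n(r+1)$ belongs to $B^n(r)+z$ for exactly one $z\in\Omega$. The elements of $\Omega$ are called \emph{centers}.
\end{definition}

The nonexistence of a tiling does not decide this local problem. Indeed, $B^3(2)$ has a complete covering \cite{ZZ}, although it does not tile $\Z^3$. \v Spacapan's theorem excludes complete coverings for $3\le n\le r$. Zhang and Zhou reached $2n\le r^2+O(r)$, and asked whether nonexistence can be proved below the square-root scale. Our main result gives a positive answer.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $r\ge20$. If
\begin{equation}\label{eq:main}
 8n\le(r+1)^3-100(r+1),
\end{equation}
then $B^n(r)$ has no complete covering. In particular, it has none if $n\ge3$ and $r\ge\max\{34,\,2n^{1/3}\}$.
\end{theorem}

The second theorem is a step in the proof of the first. It also improves the bound of \cite{ZZ} at the smaller radii $4\le r\le19$.

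\begin{theorem}\label{thm:quadratic}
If $n\ge8$ and $2n\le r^2+2r-3$, then $B^n(r)$ has no complete covering.
\end{theorem}

For a given radius, each of the above bounds on complete coverings concerns finitely many dimensions. The third theorem provides an obstruction which persists as $n\to\infty$.

\begin{theorem}\label{thm:fixed}
For each $r\ge6$ there is an $n_0(r)$ with the following property. If $n\ge n_0(r)$ and
\[
 2n=(r+1)\xi+c,\qquad 7\le c\le r+1,\qquad \xi^2\equiv3\pmod{r+2}
\]
for some integers $\xi$ and $c$, then $B^n(r)$ has no complete covering.
\end{theorem}

The congruence is solvable, for instance, whenever $r+2$ is a prime congruent to $\pm1$ modulo $12$, and the excluded dimensions then have positive density. For $r=9$, they are all sufficiently large $n\equiv29,30,34,35\pmod{55}$.

Table~\ref{tab:comparison} lists the earlier ranges together with the new ones.

\begin{table}[H]
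\caption{Ranges in which complete coverings do not exist}
\label{tab:comparison}
\centering
\renewcommand{\arraystretch}{1.16}
\begin{tabularx}{\textwidth}{@{}p{0.24\textwidth}p{0.26\textwidth}X@{}}
\toprule
Source & Assumptions & Excluded range\\
\midrule
\v Spacapan \cite{Spacapan} & $n\ge3$ & $n\le r$\\
Zhang--Zhou \cite{ZZ} & $n\ge8$ & $2n\le r^2+\lfloor25r/34\rfloor-3$\\
Zhang--Zhou \cite{ZZ} & $n\ge3$, $r\ge r_0(\eps)$ & $2n\le r^2+(2/\mathrm e-\eps)r$\\
Theorem~\ref{thm:quadratic} & $n\ge8$ & $2n\le r^2+2r-3$\\
Theorem~\ref{thm:main} & $n\ge3$, $r\ge20$ & $8n\le(r+1)^3-100(r+1)$\\
\bottomrule
\end{tabularx}
\end{table}

For $r=20$, $42$ and $100$, the explicit bound of \cite{ZZ} reaches the dimensions $205$, $895$ and $5035$, while Theorem~\ref{thm:main} reaches $895$, $9400$ and $127525$. As $n\to\infty$, the threshold $\sqrt{2n}-1/\mathrm e+o(1)$ for the radius is replaced by
\[
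 2n^{1/3}-1+O(n^{-1/3}).
\]

\begin{remark}\label{rem:methods}
We start from the local decomposition of Zhang and Zhou \cite[Proposition~IV.1]{ZZ}, which attaches a block design to every $a\in S^n(r-1)$. They estimate its number of blocks by a rank argument. We use instead that the number of blocks through each point is an integer.

The congruence modulo $r+1$ expressing this integrality also appears in \cite[Section~3]{CHL} and \cite[Section~3]{CHLlattice}, where it is likewise combined with moment estimates. The moments there are averages over an entire tiling or its quotient group, and such averages are not available for one complete covering. Our substitute is an inequality within a single design, Lemma~\ref{lem:variance}(ii). It is a weighted form of the classical variance and eigenvalue arguments for designs; see \cite{Stinson,Haemers}. To apply it in every residue class of $n$, we choose the support size of $a$ so that the average degree of the design is close to half an odd integer.
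\end{remark}

Section~\ref{sec:prelim} states the earlier results that we use and proves the variance lemma. Section~\ref{sec:local} estimates the block sizes of the local designs. The three theorems are proved in Section~\ref{sec:nonexistence}, with one numerical estimate deferred to the appendix. Section~\ref{sec:conclusion} treats products of cycles and discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signed domination and earlier bounds}

We say that $z$ \emph{dominates} $x$, and write $x\preceq z$, if each $x_i$ lies between $0$ and $z_i$, endpoints included. This is equivalent to $\wtL(z)=\wtL(x)+\wtL(z-x)$. By the triangle inequality, a point $x\in S^n(r+1)$ is within distance $r$ of $z\in S^n(2r+1)$ precisely when $x\preceq z$. We therefore have the following description from \cite[Section~II]{ZZ}.

\begin{lemma}\label{lem:domination}
A set $\Omega\subseteq S^n(2r+1)$ is a complete covering precisely when each point of $S^n(r+1)$ is dominated by exactly one element of $\Omega$.
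\end{lemma}

The next theorem is the only result that our proofs take from the literature without reproving it. We need it only for $2n<r^2$.

\begin{theorem}\label{thm:known}
The sphere $B^n(r)$ has no complete covering in either of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $3\le n\le r$ \textup{(\cite{Spacapan}; see \cite[Corollary~II.6]{ZZ})};
 \item $n\ge8$, $r\ge2$ and $2n\le r^2+\lfloor25r/34\rfloor-3$ \textup{(\cite[Theorem~I.3]{ZZ})}.
\end{enumerate}
\end{theorem}

\subsection{A variance lemma}

Let $V$ be a set of $v\ge1$ points, and let $\mathcal M$ be a matching on $V$ which leaves $s$ points unmatched. Consider subsets $R_1,\ldots,R_N$ of $V$, called \emph{blocks}, whose union is $V$. Assume that a pair in $\mathcal M$ lies in no block, and that every other pair of distinct points lies in exactly one block. The \emph{degree} $\rho_u$ is the number of blocks containing $u$, and $\bar\rho=v^{-1}\sum_u\rho_u$ is the average degree.

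Part (i) below is the form of Fisher's inequality used in \cite{ZZ}, proved by the method of Bose \cite{Bose}. Part (ii) says that $\bar\rho$ is close to an integer if the block sizes vary little.

\begin{lemma}\label{lem:variance}
In this situation the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If all degrees are at least $3$, then $N\ge v$.
 \item For every real $\sigma$ and every integer $m\ge0$,
 \begin{equation}\label{eq:variance}
  \sigma^2v(\bar\rho-m)(m+1-\bar\rho)
  \le(m+1)\Bigl(s+\sum_{j=1}^N(\sigma+1-|R_j|)^2\Bigr).
 \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi_u=1$ if $u$ is unmatched and $\chi_u=0$ otherwise. For $y\in\mathbb R^V$, write $y(R)=\sum_{u\in R}y_u$. The assumption on pairs gives
\[
 \sum_jy(R_j)^2
 =y(V)^2+\sum_u(\rho_u-1)y_u^2-2\sum_{\{u,u'\}\in\mathcal M}y_uy_{u'}.
\]
Since $2|y_uy_{u'}|\le y_u^2+y_{u'}^2$, it follows that
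\begin{equation}\label{eq:gram}
 \sum_u(\rho_u-2)y_u^2
 \le\sum_jy(R_j)^2
 \le y(V)^2+\sum_u(\rho_u-\chi_u)y_u^2.
\end{equation}
If all degrees are at least $3$, the first inequality shows that the linear map $y\mapsto(y(R_j))_j$ is injective. This proves (i).

For (ii), let $\mu=v/\sum_u\rho_u^{-1}$ be the harmonic mean of the degrees, and put
\[
 y_u=1-\frac{\mu}{\rho_u},\qquad Q=v(\bar\rho-\mu).
\]
Then
\[
 y(V)=0,\qquad
 \sum_u\rho_uy_u=Q,\qquad
 \sum_u\rho_uy_u^2=\sum_u(\rho_u-\mu)y_u=Q.
\]
In particular $Q\ge0$. Counting the points which share a block with $u$ gives
\begin{equation}\label{eq:neighbors}
 \sum_{j:\,u\in R_j}(|R_j|-1)=v-2+\chi_u,
\end{equation}
and hence
\[
 \sigma\rho_u=v-2+\chi_u+\sum_{j:\,u\in R_j}(\sigma+1-|R_j|).
\]
Multiply by $y_u$ and sum over $u$. The term $v-2$ disappears because $y(V)=0$, so
\[
 \sigma Q=\sum_u\chi_uy_u+\sum_j(\sigma+1-|R_j|)\,y(R_j).
\]
By \eqref{eq:gram}, we have $\sum_u\chi_uy_u^2+\sum_jy(R_j)^2\le Q$. The Cauchy--Schwarz inequality, followed by division by $Q$, yields
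\begin{equation}\label{eq:Q-upper}
 \sigma^2Q\le s+\sum_j(\sigma+1-|R_j|)^2.
\end{equation}
This is also true if $Q=0$.

We may assume $m\le\bar\rho\le m+1$, as otherwise the left side of \eqref{eq:variance} is nonpositive. Each $\rho_u$ is a positive integer, so $(\rho_u-m)(\rho_u-m-1)/\rho_u\ge0$. Averaging over $u$ gives $m(m+1)\ge\mu(2m+1-\bar\rho)$. Therefore
\begin{align*}
 (\bar\rho-m)(m+1-\bar\rho)
 &=\bar\rho(2m+1-\bar\rho)-m(m+1)\\
 &\le(2m+1-\bar\rho)(\bar\rho-\mu)\le(m+1)\frac Qv.
\end{align*}
Together with \eqref{eq:Q-upper}, this proves \eqref{eq:variance}.
\end{proof}

\section{Local Decompositions and Their Defects}\label{sec:local}

In this section and the next, $\Omega$ denotes a complete covering of $B^n(r)$, and
\[
 q=r+1.
\]
A \emph{direction} is one of the $2n$ signed unit vectors $\pm e_i$.

\subsection{Counting identities}

Fix $a\in S^n(r-1)$ and put $s=|\supp(a)|$. Let $V(a)$ be the set of directions $u$ with $\wtL(a+u)=r$. It contains one direction for each coordinate in $\supp(a)$ and two opposite directions for each other coordinate, so its size is
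\[
 v=2n-s.
\]
Let $\Omega(a)=\{z\in\Omega:a\preceq z\}$ and $N=|\Omega(a)|$. For $z\in\Omega(a)$, we can write uniquely
\[
 z-a=\sum_{u\in R(z)}\beta_z(u)\,u,
\]
where $R(z)\subseteq V(a)$ contains no opposite pair and the \emph{multiplicities} $\beta_z(u)$ are positive integers with sum $r+2$. We set $\beta_z(u)=0$ for $u\notin R(z)$.

\begin{proposition}[{\cite[Proposition~IV.1]{ZZ}}]\label{prop:decomposition}
Two distinct directions $u,u'\in V(a)$ which are not opposite lie in $R(z)$ for exactly one $z\in\Omega(a)$. For each $u\in V(a)$, exactly one $z\in\Omega(a)$ has $\beta_z(u)\ge2$.
\end{proposition}

\begin{proof}
The two conditions on $z$ say that $z$ dominates $a+u+u'$ and $a+2u$, respectively. Both points lie in $S^n(r+1)$ and dominate $a$, so Lemma~\ref{lem:domination} applies.
\end{proof}

Thus the blocks $R(z)$ satisfy the assumptions of Lemma~\ref{lem:variance} on $V(a)$. The matching consists of the opposite pairs and leaves $s$ directions unmatched. We keep the notation $\rho_u$, $\bar\rho$ and $\chi_u$. Sums over $z$ run through $\Omega(a)$.

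Let $H(z)=\{u:\beta_z(u)\ge2\}$. The \emph{defect} of $z$ is
\[
 d(z)=q+1-|R(z)|=\sum_{u\in H(z)}(\beta_z(u)-1).
\]
We also put
\[
 t(z)=\sum_{u\in H(z)}(\beta_z(u)-2),\qquad
 \omega(z)=d(z)(d(z)-1)-2t(z).
\]
Expanding the product gives
\begin{equation}\label{eq:omega}
 \omega(z)=\sum_{u\in H(z)}(\beta_z(u)-2)(\beta_z(u)-3)
 +\sum_{\substack{u,u'\in H(z)\\u\ne u'}}(\beta_z(u)-1)(\beta_z(u')-1),
\end{equation}
where the second sum is over ordered pairs. Hence the integers
\[
 T=\sum_zt(z),\qquad W=\sum_z\omega(z)
\]
are nonnegative. They determine all the counts that we need.

\begin{lemma}\label{lem:identities}
For each $u\in V(a)$,
\begin{equation}\label{eq:degree}
 q\rho_u=v-2+\chi_u+\sum_{z:\,u\in R(z)}d(z)\ge v-1.
\end{equation}
Moreover,
\begin{gather}
 \sum_zd(z)=v+T,\qquad \sum_zd(z)^2=v+3T+W,\label{eq:defect-sums}\\
 qv\bar\rho=v(v+q-2)+s+(r-1)T-W,\label{eq:mean-degree}\\
 (q+1)N=v\bar\rho+v+T,\label{eq:incidences}\\
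 q(q+1)N=v(v+2r)+s+2rT-W.\label{eq:block-count}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $|R(z)|-1=q-d(z)$ in \eqref{eq:neighbors} gives the equality in \eqref{eq:degree}. The inequality holds because the center with $\beta_z(u)\ge2$ has positive defect.

By Proposition~\ref{prop:decomposition}, $\sum_z|H(z)|=v$. Since $d(z)=|H(z)|+t(z)$ and $d(z)^2=d(z)+2t(z)+\omega(z)$, we obtain \eqref{eq:defect-sums}. Summing \eqref{eq:degree} over $u$ gives
\[
 qv\bar\rho=v(v-2)+s+\sum_zd(z)(q+1-d(z)),
\]
which is \eqref{eq:mean-degree} by \eqref{eq:defect-sums}. Summing $q+1=|R(z)|+d(z)$ over $z$ gives \eqref{eq:incidences}. The last identity follows from \eqref{eq:mean-degree} and \eqref{eq:incidences}.
\end{proof}

\subsection{Averaging with a prescribed support size}\label{sec:averaging}

We now bound $T$ and $W$ on average, while keeping $s$ fixed. Assume $r\ge4$ and $2n\ge r^2$, and fix any $b\in S^n(r-4)$. Choose directions $w_1,w_2,w_3$ in turn, each uniformly among the directions whose coordinate lies outside $\supp(b)$ and has not yet been used. Put
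\[
 a=b+w_1+w_2+w_3\in S^n(r-1).
\]
The quantities $N$, $\bar\rho$, $T$ and $W$ become random variables, whereas $s=|\supp(b)|+3$ and $v=2n-s$ are constants. A suitable choice of $b$ gives $s=r-1$, or any prescribed $s$ with $4\le s\le r-1$.

Put
\[
 M=2(n-s+1),\qquad p=\frac rM.
\]
There are at least $M$ choices at each step. Also $V(a)\subseteq V(b)$, and
\begin{equation}\label{eq:Vb}
 |V(b)|=v+3=M+s+1\le M(1+p).
\end{equation}
We say that a vector $g$ \emph{occurs} if $g\preceq z-a$ for some $z\in\Omega(a)$.

\begin{lemma}\label{lem:occurrence}
Let $i\in\{1,2,3\}$. A fixed vector $g\in S^n(i+2)$ occurs with probability at most
\[
 \frac{r(r-1)\cdots(r-i+1)}{M^i}\le p^i.
\]
\end{lemma}

\begin{proof}
Condition on the first $3-i$ directions, and put $x=b+g+\sum_{j\le3-i}w_j$. Suppose that $g\preceq z-a$ with $z\in\Omega(a)$. Then $a+g\preceq z$, and there is no cancellation among $b,g,w_1,w_2,w_3$. Hence $x\in S^n(r+1)$ and $x\preceq z$. By Lemma~\ref{lem:domination}, the center $z$ is determined by $x$, and so does not depend on the last $i$ directions. These directions are distinct and are dominated by $z-x$, a vector of weight $r$. This leaves at most $r(r-1)\cdots(r-i+1)$ sequences, out of at least $M^i$ equally likely ones.
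\end{proof}

Let $X_j$ count the directions $u\in V(b)$ for which $ju$ occurs. Let $X_{j,2}$ count the ordered pairs $u,u'\in V(b)$, in different coordinates, for which $ju+2u'$ occurs. For $j\ge2$, Proposition~\ref{prop:decomposition} shows that each occurrence comes from a unique center. Thus $X_j=\sum_z|\{u:\beta_z(u)\ge j\}|$, and similarly for $X_{j,2}$.

\begin{lemma}\label{lem:moments}
The following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $r\ge4$ and $2n\ge r^2$, then $\E T\le r(1+p)(1+2p)\le r+5$.
 \item If $r\ge20$ and $2n\ge r^2+2r-2$, then $\E W\le r(r-1)+13q^3/v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $s\le r-1$, we have $M\ge r^2-2r+4\ge3r^2/4$. Consequently $(r-2)p\le1$, $rp\le4/3$ and $p\le1/3$. Multiplicities are at most $r+2$, so
\[
 T=\sum_{j=3}^{r+2}X_j\le X_3+X_4+(r-2)X_5.
\]
Lemma~\ref{lem:occurrence} and \eqref{eq:Vb} give
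\[
 \E T\le M(1+p)\bigl(p+p^2+(r-2)p^3\bigr)\le r(1+p)(1+2p).
\]
The last expression equals $r+rp(3+2p)$, which is at most $r+44/9<r+5$.

(ii) Suppose first that all multiplicities of $z$ are at most $4$. The first sum in \eqref{eq:omega} is then twice the number of multiplicities equal to $4$. In the second sum we use
\[
 (\beta-1)(\beta'-1)\le1+4\cdot\mathbf 1_{\{\beta\ge3\}}+4\cdot\mathbf 1_{\{\beta'\ge3\}}
 \qquad(\beta,\beta'\in\{2,3,4\}).
\]
There are at most $X_5$ other centers. Each of them has $\omega(z)\le r(r-1)$, because either $d(z)\le r$, or $d(z)=r+1$ and $t(z)=r$. Altogether,
\[
 W\le X_{2,2}+8X_{3,2}+2X_4+r(r-1)X_5.
\]

The present hypothesis gives $M\ge r^2$, so $p\le1/r\le1/20$. By Lemma~\ref{lem:occurrence} and \eqref{eq:Vb},
\begin{align*}
 \E X_{2,2}&\le r(r-1)(1+p)^2,&
 \E X_{3,2}&\le r(r-1)(1+p)^2p,\\
 \E X_4&\le(r-1)(1+p)p,&
 \E X_5&\le r(1+p)p^2\le(1+p)p.
\end{align*}
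It follows that
\[
 \frac{\E W}{r(r-1)}
 \le1+p\Bigl(10+17p+8p^2+(1+p)\Bigl(1+\frac2r\Bigr)\Bigr)
 \le1+13p.
\]
Finally, \eqref{eq:Vb} gives $v\le M(1+1/r)$, that is, $p\le q/v$. Hence $r(r-1)p\le q^3/v$.
\end{proof}

\section{Nonexistence of Complete Coverings}\label{sec:nonexistence}

We first explain informally where the cubic bound comes from. Let $v$ be much larger than $q^2$. By Lemma~\ref{lem:moments}, $T$ and $W$ are typically small compared with $v$, so
\[
 \sum_zd(z)^2\approx v,\qquad \bar\rho\approx\frac{v+q-2}{q}.
\]
As $s$ varies, $v=2n-s$ runs through almost all residues modulo $q$. We can therefore arrange that $\bar\rho\approx m+\frac12$ for an integer $m\approx v/q$. With $\sigma=q$, inequality \eqref{eq:variance} then says that $q^2v/4$ is at most about $v^2/q$. This forces $v$ to be at least about $q^3/4$.

We begin with Theorem~\ref{thm:quadratic}, which supplies the lower bound on $n$ needed to control the error terms.

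\subsection{The quadratic range}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The hypotheses imply $r\ge4$. If a complete covering exists, then Theorem~\ref{thm:known}(ii) gives
\[
 2n\ge r^2+\lfloor25r/34\rfloor-2\ge r^2.
\]
By Lemma~\ref{lem:moments}(i), there is an $a\in S^n(r-1)$ with $s=r-1$ and $T\le r+5$. For this point, $v\ge r^2-r+1\ge2r+4$. Thus \eqref{eq:degree} gives $\rho_u\ge3$ for all $u$, and $N\ge v$ by Lemma~\ref{lem:variance}(i).

Put $\gamma=r^2+r+2-v=(r+1)^2-2n$, so that $\gamma\ge4$. Inserting $N\ge v$ and $W\ge0$ in \eqref{eq:block-count}, we find
\begin{equation}\label{eq:gamma}
 \gamma v\le s+2rT\le2r^2+11r-1.
\end{equation}
The numbers $\gamma$ and $v$ are at least $4$ and have sum $r^2+r+2$. Hence $\gamma v\ge4(r^2+r-2)$, which contradicts \eqref{eq:gamma} for $r\ge5$. For $r=4$, the number $\gamma$ is odd, so $\gamma\ge5$, $v\ge13$ and $\gamma+v=22$. Then $\gamma v\ge85$, while \eqref{eq:gamma} gives $\gamma v\le75$.
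\end{proof}

\subsection{The cubic range}

For real $v>0$, put $\theta=q^3/v$ and define
\begin{equation}\label{eq:G}
 G_q(v)=9+\Bigl(\frac q2+3\Bigr)\frac{2q^2+13\theta}{v}
 +\frac vq\Bigl(1+\frac{3q+2}{2v}\Bigr)\Bigl(1+\frac qv\Bigr)^2
  \Bigl(1+\frac{13+15\theta}{v}\Bigr).
\end{equation}

\begin{proposition}\label{prop:necessary}
Let $r\ge20$ and $2n\ge r^2+2r-2$. If $B^n(r)$ has a complete covering, then
\[
 G_q(2n-s)\ge\frac{q^2}{4}
\]
for some $s\in\{4,\ldots,r-1\}$.
\end{proposition}

\begin{proof}
For $s=4,\ldots,r-1$, the numbers $2n-s+q-2$ are $q-5$ consecutive integers. The closed intervals of radius $3$ around them cover an interval of positive numbers of length $q$. Hence we can choose $s$ and an integer $m\ge0$ such that $v=2n-s$ satisfies
\begin{equation}\label{eq:choice}
 \Bigl|v+q-2-q\Bigl(m+\frac12\Bigr)\Bigr|\le3.
\end{equation}
In particular, $q(m+1)\le v+3q/2+1$. Let $a$ be the random point of Section~\ref{sec:averaging} with this support size.

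Put $\tau=q^2/(v+q)$. We apply Lemma~\ref{lem:variance}(ii) with $\sigma=q-\tau=qv/(v+q)$, for which $\sigma+1-|R(z)|=d(z)-\tau$. It gives
\begin{equation}\label{eq:applied}
 q^2(\bar\rho-m)(m+1-\bar\rho)\le K\Sigma,
\end{equation}
where
\[
 K=\frac{(v+3q/2+1)(v+q)^2}{qv^3},\qquad
 \Sigma=s+\sum_z(d(z)-\tau)^2.
\]
The number $K$ is not random.

By \eqref{eq:mean-degree}, we have $q\bar\rho=v+q-2+\eta$, where
\[
 \eta=\frac{s+(r-1)T-W}{v}.
\]
In view of \eqref{eq:choice}, the left side of \eqref{eq:applied} is
\[
 \frac{q^2}4-\Bigl(q\bar\rho-q\Bigl(m+\frac12\Bigr)\Bigr)^2
 \ge\Bigl(\frac q2+3+|\eta|\Bigr)\Bigl(\frac q2-3-|\eta|\Bigr).
\]
If $|\eta|\le q/2-3$, we conclude that
\begin{equation}\label{eq:linear}
 \Bigl(\frac q2+3\Bigr)\Bigl(\frac q2-3-|\eta|\Bigr)\le K\Sigma.
\end{equation}
If $|\eta|>q/2-3$, then \eqref{eq:linear} holds because its left side is negative. Taking expectations, we obtain
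\begin{equation}\label{eq:averaged}
 \frac{q^2}4\le9+\Bigl(\frac q2+3\Bigr)\E|\eta|+K\,\E\Sigma.
\end{equation}

We estimate the two expectations with Lemma~\ref{lem:moments}. First,
\begin{equation}\label{eq:eta}
 v\,\E|\eta|\le(r-1)+(r-1)(r+5)+r(r-1)+13\theta\le2q^2+13\theta.
\end{equation}
Next, $v\ge r^2+r-1$, so
\[
 s+2r\,\E T\le2r^2+11r-1\le2v+q^2.
\]
Thus \eqref{eq:block-count} gives $q(q+1)\E N\le(v+q)^2$, and hence
\[
 \tau^2\,\E N\le\frac{q^3}{q+1}\le q^2-q+1.
\]
We also have $\tau v=q^2-q^3/(v+q)\ge q^2-\theta$. By \eqref{eq:defect-sums},
\[
 \Sigma=s+v+3T+W-2\tau(v+T)+\tau^2N.
\]
Dropping the nonpositive term $-2\tau T$, we arrive at
\begin{align}
 \E\Sigma
 &\le(q-2)+v+3(q+4)+(q-1)(q-2)+13\theta\notag\\
 &\qquad-2(q^2-\theta)+(q^2-q+1)\notag\\
 &=v+13+15\theta.\label{eq:Sigma}
\end{align}
By \eqref{eq:eta} and \eqref{eq:Sigma}, the right side of \eqref{eq:averaged} is at most $G_q(v)$.
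\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that \eqref{eq:main} holds and that a complete covering exists. Theorem~\ref{thm:known}(i) gives $n>r\ge20$, and Theorem~\ref{thm:quadratic} then gives $2n\ge r^2+2r-2$. Let $s$ be provided by Proposition~\ref{prop:necessary}, and put $v=2n-s$. Since $q\ge21$,
\[
 \frac{19}{20}q^2\le q^2-q-1\le v\le2n\le\frac{q^3}4-25q.
\]
Lemma~\ref{lem:numerical} in the appendix shows that $G_q(v)<q^2/4$ throughout this interval, a contradiction.

For the last assertion, note that $(r+1)^3-100(r+1)\ge r^3$ when $r\ge34$.
\end{proof}

\subsection{Fixed radius and large dimension}

For Theorem~\ref{thm:fixed} we choose the support size so that $\bar\rho$ is close to an integer. The obstruction then comes from the integrality of $N$. We need a lower bound for $\E W$, which requires one more random direction.

\begin{lemma}\label{lem:fixed}
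Fix integers $r$ and $s$ with $5\le s\le r-1$. If $n$ is sufficiently large in terms of $r$, then for every complete covering of $B^n(r)$ there is an $a\in S^n(r-1)$ of support size $s$ with
\[
 2rT-W\le r^2+r.
\]
\end{lemma}

\begin{proof}
All implied constants depend only on $r$. Fix $b_0\in S^n(r-5)$ of support size $s-4$. Call an ordered quadruple of directions \emph{admissible} if its members lie in four different coordinates outside $\supp(b_0)$. The number of admissible quadruples is $F=(2n)^4+O(n^3)$. Choose one of them, $(w_0,w_1,w_2,w_3)$, uniformly at random and put
\[
 a=b_0+w_0+w_1+w_2+w_3.
\]
Given $w_0$, this is the random point of Section~\ref{sec:averaging} for $b=b_0+w_0$. Lemma~\ref{lem:moments}(i) therefore gives $\E T\le r+O(1/n)$.

For an admissible quadruple $(w_0,w_1,u,u')$, let $z$ be the center dominating
\[
 x=b_0+w_0+w_1+2u+2u'\in S^n(r+1).
\]
Call the quadruple \emph{good} if $z-x$ has $r$ nonzero coordinates, all outside $\supp(x)$. If it is not good, one of the following holds.
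\begin{enumerate}[label=\textup{(\alph*)}]
 \item There is a direction $u''\preceq x$ with $x+u''\preceq z$. Choose $j\in\{0,1\}$ with $w_j\ne u''$. Then $z$ dominates $x+u''-w_j$.
 \item There is a direction $u''$ in a coordinate outside $\supp(x)$ with $2u''\preceq z$. Then $z$ dominates $b_0+2u+2u'+2u''$.
\end{enumerate}
In both cases $z$ dominates a point of $S^n(r+1)$ with at most three nonzero coordinates outside $\supp(b_0)$. There are $O(n^3)$ such points, and so $O(n^3)$ such centers by Lemma~\ref{lem:domination}. Each center arises from at most $(2r+1)^4$ quadruples. Hence $F-O(n^3)$ quadruples are good.

For a good quadruple, there are $r(r-1)$ ordered pairs $(w_2,w_3)$ of distinct directions dominated by $z-x$. For each of them, $(w_0,w_1,w_2,w_3)$ is admissible and $2u+2u'$ occurs at the corresponding point $a$. The resulting tuples $(w_0,w_1,w_2,w_3,u,u')$ are all different. Since $W\ge X_{2,2}$ by \eqref{eq:omega},
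\[
 \E W\ge\frac{r(r-1)(F-O(n^3))}{F}=r(r-1)-O(1/n).
\]
Thus $\E(2rT-W)\le r^2+r+O(1/n)$. The lemma follows because $2rT-W$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that a complete covering exists. Put $s=c-2$, so that $5\le s\le r-1$ and $v=q\xi+2$. For $n$ large, take the point $a$ given by Lemma~\ref{lem:fixed}.

By \eqref{eq:degree}, $q\rho_u\ge q\xi+1$, and so $\rho_u\ge\xi+1$ for every $u\in V(a)$. Hence
\[
 Y=T+\sum_{u\in V(a)}(\rho_u-\xi-1)
\]
is a nonnegative integer. Identity \eqref{eq:incidences} reads $(r+2)N=v(\xi+2)+Y$. Since $v\equiv2-\xi\pmod{r+2}$, we get
\[
 Y\equiv\xi^2-4\equiv-1\pmod{r+2},
\]
and therefore $Y\ge r+1=q$.

On the other hand, $v+q-2=q(\xi+1)$, so \eqref{eq:mean-degree} gives
\[
 qY=s+2rT-W\le(r-1)+r^2+r<q^2.
\]
This is a contradiction.
\end{proof}

\section{Conclusion and Further Remarks}\label{sec:conclusion}

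For large $r$, a Lee sphere of radius $r$ cannot be surrounded by disjoint translates in any dimension from $3$ up to $r^3/8$. In this range, the nonexistence of perfect Lee codes proved in \cite{CHL} is already visible at distance $r+1$ from a single codeword.

The results carry over to a Cartesian product of $n$ cycles. An \emph{optimal local structure} \cite{Spacapan} for a ball of radius $r$ is a family of balls of the same radius, disjoint from it and from one another, which contain all vertices at distance $r+1$ from its center. When every cycle has length at least $4r+3$, such a structure lifts to a complete covering of $B^n(r)$ by \cite[Proposition~II.4(ii)]{ZZ}. These products therefore have no optimal local structure in the ranges of Theorems~\ref{thm:main}--\ref{thm:fixed}.

We do not know whether the cubic order is best possible. Since $G_q(v)>v/q$, Proposition~\ref{prop:necessary} gives no information once $v\ge q^3/4$, so a larger uniform range would need a further idea. The opposite problem is also open. For fixed $r$, disjoint translates can cover a proportion $1-o(1)$ of $S^n(r+1)$ as $n\to\infty$ \cite{ZZ}. Theorem~\ref{thm:fixed} shows that, for infinitely many $r$, this cannot be made exact in all large dimensions. It would be interesting to decide whether each radius $r\ge2$ admits complete coverings in infinitely many dimensions.

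\appendices

\section{The Numerical Estimate for the Constant 100}

\begin{lemma}\label{lem:numerical}
If $q\ge21$ and $19q^2/20\le v\le q^3/4-25q$, then $G_q(v)<q^2/4$.
\end{lemma}

\begin{proof}
After substituting $\theta=q^3/v$ in \eqref{eq:G}, the function $G_q$ is a linear combination of $v,1,v^{-1},v^{-2},\ldots$ with nonnegative coefficients. It is therefore convex for $v>0$, and it suffices to check the two endpoints. With $\lambda=q/v$, we have $G_q(v)=9+A+B$, where
\begin{align*}
 A&=\theta\Bigl(1+\frac6q\Bigr)\Bigl(1+\frac{13}2\lambda\Bigr),\\
 B&=\frac1\lambda\Bigl(1+\Bigl(\frac32+\frac1q\Bigr)\lambda\Bigr)(1+\lambda)^2
    \Bigl(1+\frac{13+15\theta}{q}\lambda\Bigr).
\end{align*}
For $q\ge21$, we have $1+6/q\le9/7$ and $3/2+1/q<1.55$.

Let $v=19q^2/20$. Then $\theta=20q/19$, $\lambda<0.051$ and $(13+15\theta)/q<16.5$. Hence
\[
 A<\frac{20q}{19}\cdot\frac97\cdot1.34<1.9q,
 \qquad
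 B<0.95q\cdot1.08\cdot1.105\cdot1.85<2.1q.
\]
Thus $G_q(v)<9+4q<q^2/4$.

Let $v=q^3/4-25q$. Then
\[
 \lambda=\frac4{q^2-100}\le\frac4{341}<0.0118,
 \qquad
 \theta=\frac{4q^2}{q^2-100}\le\frac{1764}{341}<5.18,
\]
and $(13+15\theta)/q<4.35$. Hence $A<5.18\cdot\frac97\cdot1.077<7.2$. To estimate $B$, observe that $1.55+2+4.35=7.9$ and $7.9\lambda<0.1$. Since $1+x\le\mathrm e^x\le1+1.06x$ for $0\le x\le0.1$,
\[
 B\le\frac{\mathrm e^{7.9\lambda}}{\lambda}
 \le\frac1\lambda+1.06\cdot7.9
 <\frac{q^2}4-25+8.4.
\]
As $9+7.2+8.4<25$, we again obtain $G_q(v)<q^2/4$.
\end{proof}

\end{document}
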